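\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Benjamin equation via the Gardner transform]{Sharp Well-posedness for the Benjamin Equation via the Gardner Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Guo and Xiao that the Benjamin equation is globally well-posed in $H^s(\R)$ for every $s\ge-3/4$. Gardner's substitution turns the endpoint problem into a contraction in an ordinary Bourgain space. The $L^2$ norm of the new unknown then obeys a Gronwall inequality, and this makes the solutions global.
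\end{abstract}
\maketitle

\section{Introduction}

We study real-valued solutions of the Cauchy problem
\begin{equation}\label{Ben}
\left\{
\begin{array}{l}
\partial_tu-\gamma\partial_xu+\alpha\cH\partial_x^2u+\beta\partial_x^3u+\partial_x(u^2)=0,\quad (x,t)\in\R\times\R,\\
u(x,0)=u_0(x),
\end{array}
\right.
\end{equation}
where $\alpha,\beta,\gamma\in\R$, $\beta\ne0$, and $\cH$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. Benjamin \cite{B} proposed this equation for long interfacial waves in the presence of surface tension; see \cite{KLPS} for a survey. For $\alpha=0$ it is the KdV equation.

Linares \cite{L} solved \eqref{Ben} globally in $L^2$. Local well-posedness in $H^s$ for $s>-3/4$ is due to Kozono--Ogawa--Tanisaka \cite{KOT} and Chen--Xiao \cite{CX}, and the latter paper shows that the solution map is not $C^3$ when $s<-3/4$. Li--Wu \cite{LW} obtained global solutions for $s>-3/4$. The full range $s\ge-3/4$ was reached by Chen--Guo--Xiao \cite{CGX}, after the work of Guo \cite{Guo} and Kishimoto \cite{Ki} on KdV. Our aim is a simpler proof of the two results of \cite{CGX}, the local one and the global one.

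Call a solution on an interval $I$ \emph{classical} if it lies in $C(I;H^3)$. Such solutions are determined by their data, since the difference $d$ of two of them satisfies $\frac{d}{dt}\int d^2=-\int(u+\tilde u)_xd^2$.

\begin{theorem}\label{local}
For every $r>0$ there is $T>0$ such that each $u_0\in H^3$ with $\norm{u_0}_{H^{-3/4}}<r$ has a classical solution on $[-T,T]$. The map $u_0\mapsto u$ extends uniquely to a Lipschitz map from the ball $\norm{u_0}_{H^{-3/4}}<r$ into $C([-T,T];H^{-3/4})$. Its values are locally square integrable in $(x,t)$ and solve \eqref{Ben} in the sense of distributions.
\end{theorem}

\begin{theorem}\label{global}
Problem \eqref{Ben} is globally well-posed in $H^s(\R)$ for every $s\ge-3/4$. More precisely, each $u_0\in H^\infty:=\bigcap_kH^k$ has a solution in $C(\R;H^\infty)$, and for every $T>0$ the map $u_0\mapsto u$ has a unique continuous extension $H^s\to C([-T,T];H^s)$. The extension is locally Lipschitz, and its values are solutions in the sense of Theorem \ref{local}.
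\end{theorem}

The proof in \cite{CGX} has two long parts. The local part uses dyadic block estimates in a Besov-type Bourgain space $\bar F^{-3/4}$ with a separate low-frequency norm. The global part uses the $I$-method of \cite{CKSTT} with two correction terms, and needs pointwise bounds for quartic and quintic multipliers. We replace both parts by one substitution. After normalizing $u$ to a function $q$, we write
\[
q=v+\nu v_x+\nu^2v^2,\qquad 0<\nu\le1.
\]
For KdV this is Gardner's transform \cite{MGK}, and $\int v^2$ is conserved. The Hilbert transform destroys this structure, but it leaves only one explicit quadratic error. The equation for $v$ can be solved by contraction in the Bourgain space \cite{Bo} with indices $(1/4,5/8)$, which takes the place of $\bar F^{-3/4}$. The same estimates show that $\int v^2$ changes at a relative rate $O(\nu^2)$. After scaling, this is enough at $s=-3/4$.

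Several ideas are borrowed. Christ--Colliander--Tao \cite{CCT} used a modified Miura transform to lift KdV from $H^{-3/4}$ to $H^{1/4}$, and Alejo \cite{A} solved the Gardner equation in $H^s$ for $s>1/4$. Buckmaster--Koch \cite{BK} obtained $H^{-1}$ bounds for KdV from the Miura transform. The passage from a family of $H^{-1}$ bounds to an $H^s$ bound by integrating in a parameter is taken from Killip--Vi\c{s}an--Zhang \cite{KVZ}; see also Koch--Tataru \cite{KT}. A conserved quantity of an integrable equation was used to control a perturbed equation in \cite{CFLOP}, for the intermediate long wave equation, and in \cite{IL}, locally in time for KdV with decaying variable coefficients. Our way of pairing smoothing and maximal estimates is that of Kenig--Ponce--Vega \cite{KPV93a,KPV93b}. The only results we quote are the linear estimates of Lemma \ref{linear}.

We close this section with the normalization and notation. Put $a=-\alpha/(3\beta)$ and $u(x,t)=-3\beta\,q\big(x+(\gamma-3a^2\beta)t,\beta t\big)$. With $D=-i\partial_x$, equation \eqref{Ben} becomes
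\begin{equation}\label{q}
q_t=ip(D)q+3\partial_x(q^2),\qquad p(\xi)=\xi^3+3a\xi|\xi|+3a^2\xi,
\end{equation}
so that $ip(D)=-\partial_x^3+3a\cH\partial_x^2+3a^2\partial_x$. The linear term of $p$ is chosen to give
\begin{equation}\label{shift}
p(\xi)=(\xi\pm a)^3\mp a^3\qquad\text{for }\pm\xi\ge0.
\end{equation}
Let $W(t)=e^{itp(D)}$, $\jb\xi=(1+\xi^2)^{1/2}$, $(f,g)=\int fg\,dx$, and
\[
\norm f_{H^\sigma_\nu}=\norm{\jb{\nu\xi}^\sigma\hat f}_{L^2_\xi},\qquad
\norm v_{X^{\sigma,b}}=\norm{\jb{\nu\xi}^\sigma\jb{\tau-p(\xi)}^b\hat v}_{L^2_{\xi,\tau}}.
\]
We abbreviate $X^\sigma=X^{\sigma,5/8}$ and $Y^\sigma=X^{\sigma,-3/8}$. Note that $L^2_tH^\sigma_\nu\subset Y^\sigma$.

An integer $k\ge3$ is fixed throughout. Unless we are rescaling, we assume $|a|\le1$ and $0<\nu\le1$. Constants $C$ and those implicit in $\lesssim$ and $\sim$ may depend on $k$ and on fixed cutoff functions, but not on $a$ or $\nu$.

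Multilinear operators act in $x$ at each time. The symbol $m$ of such an operator $S$ is defined by $S(e^{i\xi_1x},\dots,e^{i\xi_nx})=m\,e^{i(\xi_1+\dots+\xi_n)x}$. For bilinear symbols we put $\xi_3=-\xi_1-\xi_2$. Whenever $\xi_1+\xi_2+\xi_3=0$, we write
\[
N=\max_j|\xi_j|,\qquad M=\min_j|\xi_j|.
\]
Finally, let $Z^\sigma$ and $\tilde Z^\sigma$ be two of the scales above. We call $S$ \emph{tame from $Z$ to $\tilde Z$ with constant $\Lambda$} if
\[
\norm{S(v_1,\dots,v_n)}_{\tilde Z^\sigma}\le\Lambda\sum_{j}\norm{v_j}_{Z^\sigma}\prod_{i\ne j}\norm{v_i}_{Z^{1/4}}\qquad\text{for }0\le\sigma\le k+1.
\]

\section{Space-time Estimates for Local Well-posedness}

Functions in this section may be complex-valued. The norms $X^{\sigma,b}$ depend only on $|\hat v|$. So in proving a multilinear bound we may assume that all Fourier transforms are nonnegative and replace the symbol by any majorant.

\begin{lemma}[linear estimates]\label{linear}
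{\rm(i)} $\norm{e^{-t\partial_x^3}f}_{L^4_xL^\infty_t}\lesssim\norm{|D|^{1/4}f}_{L^2}$.

{\rm(ii)} We have $X^\sigma\subset C(\R;H^\sigma_\nu)$, and for $\psi=\psi(t)\in C_0^\infty(\R)$,
\begin{gather*}
\sup_t\norm{v(t)}_{H^\sigma_\nu}+\norm{\psi v}_{X^\sigma}\lesssim\norm v_{X^\sigma},\qquad
\norm{\psi W(t)\phi}_{X^\sigma}\lesssim\norm\phi_{H^\sigma_\nu},\\
\Big\|\psi\int_0^tW(t-t')F(t')\,dt'\Big\|_{X^\sigma}\lesssim\norm F_{Y^\sigma}.
\end{gather*}
\end{lemma}

Part (i) is the maximal estimate for the Airy group \cite{KPV91,KPV93a}. For (ii) see \cite{KPV93b,GTV}. Conjugation by $W(t)$ turns (ii) into statements about $H^{5/8}$ and $H^{-3/8}$ in the time variable, so its constants do not depend on $a$, $\nu$ or $\sigma$.

\begin{lemma}[$X^0$ embedding]\label{embed}
We have
\[
\norm{\jb Dv}_{L^\infty_xL^2_t}+\norm{\jb D^{1/2}v}_{L^4_xL^2_t}+\norm{\jb D^{-1/4}v}_{L^4_xL^\infty_t}\lesssim\norm v_{X^0}.
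\]
If $\hat v$ is supported in $|\xi|\le1$, then also $\norm v_{L^2_xL^\infty_t}\lesssim\norm v_{X^0}$.
\end{lemma}

\begin{proof}
By \eqref{shift}, $p$ is increasing and $p'(\xi)\gtrsim\xi^2$ for $|\xi|\ge2$. Hence
\[
\sup_\tau\int\jb\xi^2\jb{\tau-p(\xi)}^{-5/4}\,d\xi\lesssim1.
\]
It follows that $\jb\xi\jb{\tau-p}^{-5/8}$ is bounded in $L^2_\xi$ and $\jb\xi^{1/2}\jb{\tau-p}^{-5/8}$ is bounded in $L^4_\xi$, uniformly in $\tau$. For $r\ge2$, Plancherel in $t$ and the Minkowski and Hausdorff--Young inequalities give $\norm w_{L^r_xL^2_t}\lesssim\norm{\hat w}_{L^2_\tau L^{r'}_\xi}$. Taking $r=\infty$ and $r=4$, and using H\"older's inequality in $\xi$, we get the first two bounds.

If $\hat f$ is supported in $\pm\xi\ge0$, then $|W(t)f|=|e^{-t\partial_x^3}(e^{\pm iax}f)|$ by \eqref{shift}. Thus Lemma \ref{linear}(i) gives $\norm{W(t)f}_{L^4_xL^\infty_t}\lesssim\norm f_{H^{1/4}}$ for all $f$. Now write $v=\int e^{it\theta}W(t)f_\theta\,d\theta$, where $\hat f_\theta(\xi)$ is a constant times $\hat v(\xi,\theta+p(\xi))$. The third bound follows, because $\int\norm{f_\theta}_{L^2}\,d\theta\lesssim\norm v_{X^0}$ by Cauchy--Schwarz.

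For $|\xi|\le1$ we have $\jb{\tau-p(\xi)}\sim\jb\tau$, so the last bound is Sobolev's inequality in $t$.
\end{proof}

The next elementary computation also appears in \cite{CGX,LW}.

\begin{lemma}[resonance]\label{reson}
If $\xi_1+\xi_2+\xi_3=0$, then
\[
h:=\sum_j\xi_j|\xi_j|=\frac{2\xi_1\xi_2\xi_3}{N},\qquad |h|\le2NM,\qquad \jb{N^2M}\lesssim\Big\langle\sum_jp(\xi_j)\Big\rangle.
\]
\end{lemma}

\begin{proof}
By symmetry and oddness we may assume $\xi_1,\xi_2\ge0$. Then $N=-\xi_3$ and $h=-2\xi_1\xi_2$, which gives the first two claims. Consequently $\sum p(\xi_j)=3\xi_1\xi_2\xi_3(1+2a/N)$. This has size $N^2M$ if $N\ge4$, while $N^2M\le64$ otherwise.
\end{proof}

Let $\Gamma$ be the set where $\sum_{j=1}^3(\xi_j,\tau_j)=0$, and write $\hat v_j$ for $\hat v_j(\xi_j,\tau_j)$.

\begin{lemma}[three-wave estimate]\label{three}
For $0\le c\le5/8$,
\begin{equation}\label{3w}
\int_\Gamma\jb N^{1/4}\jb{N^2M}^c|\hat v_1\hat v_2\hat v_3|\lesssim\norm{v_1}_{X^0}\norm{v_2}_{X^0}\norm{v_3}_{X^{0,c}}.
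\end{equation}
In particular,
\begin{equation}\label{3e}
\int_\Gamma\jb N^{1/8}NM\,|\hat v_1\hat v_2\hat v_3|\lesssim\norm{v_1}_{X^0}\norm{v_2}_{X^0}\norm{v_3}_{X^0}.
\end{equation}
\end{lemma}

\begin{proof}
Put $L_j=\jb{\tau_j-p(\xi_j)}$ and $L=\max_j L_j$. Lemma \ref{reson} gives $\jb{N^2M}\lesssim L$ on $\Gamma$, so $\jb{N^2M}^cL_3^{-c}\lesssim(L/L_3)^{5/8}$. It therefore suffices to show, for $f_j\ge0$, that
\[
\int_\Gamma\jb N^{1/4}L^{5/8}\prod_{j=1}^3L_j^{-5/8}f_j(\xi_j,\tau_j)\lesssim\prod_{j=1}^3\norm{f_j}_{L^2}.
\]
This is symmetric in the three indices, so we may restrict to $L=L_3$ and $|\xi_1|\le|\xi_2|$. There $\jb N^{1/4}\lesssim\jb{\xi_1}^{-1/4}\jb{\xi_2}^{1/2}$. With $\hat w_j=L_j^{-5/8}f_j$, Plancherel and H\"older bound the integral by a constant times
\[
\norm{\jb D^{-1/4}w_1}_{L^4_xL^\infty_t}\norm{\jb D^{1/2}w_2}_{L^4_xL^2_t}\norm{f_3}_{L^2},
\]
and Lemma \ref{embed} applies. For \eqref{3e}, take $c=5/8$ and use $NM\le N^{1/8}(N^2M)^{5/8}$.
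\end{proof}

\begin{lemma}[bilinear and trilinear estimates]\label{multi}
{\rm(i)} A bilinear operator whose symbol satisfies $|m|\le\jb N\min(1,|\xi_3|)$ is tame from $X$ to $Y$ with constant $C$.

{\rm(ii)} A trilinear operator whose symbol satisfies $|m|\le\max_j|\xi_j|$ is tame from $X$ to $L^2_tH_\nu$ with constant $C\nu^{-1/2}$.
\end{lemma}

\begin{proof}
(i) Since $\jb{\nu\xi_3}^\sigma\lesssim\jb{\nu\xi_1}^\sigma+\jb{\nu\xi_2}^\sigma$, it is enough to prove boundedness from $X^0\times X^0$ to $Y^0$. Where $|\xi_1|\le1$ we have $|m|\lesssim\jb{\xi_2}$. By Lemma \ref{embed} this part lies in $L^2_xL^\infty_t\cdot L^\infty_xL^2_t\subset L^2\subset Y^0$, with the required bound. The part $|\xi_2|\le1$ is the same. In the remaining region $N\ge1$ and $\min(1,|\xi_3|)=\min(1,M)$. Hence
\[
|m|\lesssim NM^{3/8}=N^{1/4}(N^2M)^{3/8},
\]
and we conclude by duality from \eqref{3w} with $c=3/8$.

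(ii) Consider the region where the first input has the largest frequency; the others are alike. There $\jb{\nu(\xi_1+\xi_2+\xi_3)}^\sigma|m|\lesssim\jb{\xi_1}\jb{\nu\xi_1}^\sigma$. This region thus contributes at most a constant times
\[
\norm{\jb D\jb{\nu D}^\sigma v_1}_{L^\infty_xL^2_t}\norm{v_2}_{L^4_xL^\infty_t}\norm{v_3}_{L^4_xL^\infty_t}.
\]
Now use Lemma \ref{embed} and $\jb\xi^{1/4}\le\nu^{-1/4}\jb{\nu\xi}^{1/4}$.
\end{proof}

\section{Proof of Theorem \ref{local}}

From now on all functions are real-valued. Set
\begin{gather*}
G(v)=v+\nu v_x+\nu^2v^2,\qquad K=\nu^2(1+\nu\partial_x)^{-1},\\
B(f,g)=\cH(fg)_{xx}-f\,\cH g_{xx}-g\,\cH f_{xx}.
\end{gather*}
The symbol of $B$ is $-ih$, with $h$ as in Lemma \ref{reson}.

\begin{lemma}[Gardner identity]\label{gardner}
Let $v\in C_tH^4\cap C^1_tH^1$, $q=G(v)$, and let $A$ be the operator $1+\nu\partial_x+2\nu^2v$. Then
\[
q_t-ip(D)q-3\partial_x(q^2)=A\big[v_t-ip(D)v-\partial_x(3v^2+2\nu^2v^3)\big]-3a\nu^2B(v,v).
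\]
\end{lemma}

\begin{proof}
The Leibniz rule gives $q_t=Av_t$, $q_x=Av_x$ and
\begin{gather*}
q_{xxx}=Av_{xxx}+6\nu^2v_xv_{xx},\qquad
qq_x=A\big((v+\nu^2v^2)v_x\big)+\nu^2v_xv_{xx},\\
\cH q_{xx}=A\cH v_{xx}+\nu^2B(v,v).
\end{gather*}
The terms $v_xv_{xx}$ cancel in $q_{xxx}-6qq_x$.
\end{proof}

To absorb the last term we solve $AR=\nu^2B(v,v)$, that is, $R=KB(v,v)-2K(vR)$, by a Neumann series. Define
\[
R_2=KB,\qquad R_{n+1}(v_1,\dots,v_{n+1})=-2K\big(v_{n+1}R_n(v_1,\dots,v_n)\big),
\]
and put $R(v)=\sum_{n\ge2}R_n(v,\dots,v)$. By Lemma \ref{gardner}, $G(v)$ solves \eqref{q} as soon as
\begin{equation}\label{v}
v_t=ip(D)v+\cN(v),\qquad \cN(v)=\partial_x(3v^2+2\nu^2v^3)+3aR(v).
\end{equation}

The following product estimate will be used repeatedly. For $0\le\sigma\le k+1$,
\begin{equation}\label{prod}
\norm{K(fg)}_{H^\sigma_\nu}\le\nu^2\norm{\jb{\nu\xi}^{-1}}_{L^2}\norm{\jb{\nu\xi}^\sigma\widehat{fg}}_{L^\infty}
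\lesssim\norm f_{H^\sigma_\nu}\norm g_{L^2}+\norm f_{L^2}\norm g_{H^\sigma_\nu}.
\end{equation}

\begin{proposition}[nonlinear estimates]\label{nonlin}
The operators $\partial_x(v_1v_2)$ and $R_2$ are tame from $X$ to $Y$ with constant $C$. The operators $\nu^2\partial_x(v_1v_2v_3)$ and $R_n$, $n\ge3$, are tame from $X$ to $L^2_tH_\nu$ with constants $C\nu^{3/2}$ and $C^n\nu^{5/2}$ respectively.
\end{proposition}

\begin{proof}
Lemma \ref{multi} applies directly to $\partial_x(v_1v_2)$ and $\partial_x(v_1v_2v_3)$. By Lemma \ref{reson} we have $|h|\le2|\xi_1\xi_3|$, so the symbol of $R_2$ is at most
\[
\frac{2\nu^2|\xi_1\xi_3|}{\jb{\nu\xi_3}}\le2\nu|\xi_1|\min(1,|\xi_3|).
\]
Hence Lemma \ref{multi}(i) applies to $R_2$. The symbol of $R_3$ is then at most $4\nu^3|\xi_1|$, and Lemma \ref{multi}(ii) gives the claim for $R_3$.

For $n\ge4$ we iterate \eqref{prod} at each fixed time and use $X^\sigma\subset L^\infty_tH^\sigma_\nu$. This bounds $\norm{R_n}_{L^2_tH^\sigma_\nu}$ by
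\[
C^{n-3}\Big(\norm{R_3}_{L^2_tH^\sigma_\nu}\prod_{i\ge4}\norm{v_i}_{X^0}
+\norm{R_3}_{L^2_{x,t}}\sum_{j\ge4}\norm{v_j}_{X^\sigma}\prod_{i\ge4,\ i\ne j}\norm{v_i}_{X^0}\Big),
\]
where $R_3=R_3(v_1,v_2,v_3)$. Inserting the bound for $R_3$ finishes the proof.
\end{proof}

One form of the contraction principle will serve both to invert $G$ and to solve \eqref{v}.

\begin{lemma}[fixed points]\label{fixed}
Let $Z^\sigma$ be $H^\sigma_\nu$ or $X^\sigma$, with norm $\norm\cdot_\sigma$. Let $\Phi(v)=\sum_{n\ge2}\Phi_n(v,\dots,v)$, where $\Phi_n$ is $n$-linear and tame from $Z$ to $Z$ with constant $C^n$. There is $\eps>0$, depending only on $C$, such that for $\norm f_{1/4}\le\eps$ the equation $v=f+\Phi(v)$ has exactly one solution with $\norm v_{1/4}\le2\eps$. Moreover,
\begin{align*}
\norm v_\sigma&\sim\norm f_\sigma&&(0\le\sigma\le k+1),\\
\norm{v-\tilde v}_\sigma&\lesssim(1+\norm f_\sigma+\norm{\tilde f}_\sigma)\norm{f-\tilde f}_\sigma&&(1/4\le\sigma\le k+1),
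\end{align*}
whenever the right sides are finite. Here $\tilde v$ is the solution belonging to $\tilde f$.
\end{lemma}

\begin{proof}
For small $\eps$ and $\norm v_{1/4},\norm{\tilde v}_{1/4}\le2\eps$, summing the tame bounds gives
\begin{equation}\label{lip}
\norm{\Phi(v)-\Phi(\tilde v)}_\sigma\le C'\eps\norm{v-\tilde v}_\sigma+C'(\norm v_\sigma+\norm{\tilde v}_\sigma)\norm{v-\tilde v}_{1/4}.
\end{equation}
Take $5C'\eps\le1/2$. Then $\Phi$ is $\frac12$-Lipschitz on this ball of $Z^{1/4}$, and $\norm{\Phi(v)}_\sigma\le\frac12\norm v_\sigma$. The Picard iterates converge in $Z^{1/4}$ and are bounded by $2\norm f_\sigma$ in $Z^\sigma$, so the limit obeys the same bound. The equation gives $\norm f_\sigma\le\frac32\norm v_\sigma$. For differences, use \eqref{lip} first with $1/4$ and then with $\sigma$.
\end{proof}

The equation $G(v)=q$ reads $v=(1+\nu\partial_x)^{-1}q-K(v^2)$, and $(1+\nu\partial_x)^{-1}$ is an isometry from $H^s_\nu$ onto $H^{s+1}_\nu$. By \eqref{prod}, Lemma \ref{fixed} applies. So there is $\eps_0>0$ such that every $q$ with $\norm q_{H^{-3/4}_\nu}\le\eps_0$ has exactly one preimage $G^{-1}(q)$ of norm at most $2\eps_0$ in $H^{1/4}_\nu$, and
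\begin{equation}\label{equiv}
\norm{G^{-1}(q)}_{H^{s+1}_\nu}\sim\norm q_{H^s_\nu}\qquad(-1\le s\le k).
\end{equation}

\begin{proposition}[uniform local theory]\label{lwp}
There is $\eps_1\in(0,\eps_0)$ with the following property. If $q_0\in H^k$ and $\norm{q_0}_{H^{-3/4}_\nu}\le\eps_1$, then \eqref{q} has a solution $q\in C([-1,1];H^k)$ with $q(0)=q_0$. There is $v\in X^{k+1}$ which solves \eqref{v} and equals $G^{-1}(q)$ for $|t|\le1$, and
\begin{equation}\label{bound}
\sup_{|t|\le1}\norm{q(t)}_{H^s_\nu}+\norm v_{X^{s+1}}\lesssim\norm{q_0}_{H^s_\nu}\qquad(-1\le s\le k).
\end{equation}
For $-3/4\le s\le k$, two such solutions whose data have $H^s_\nu$ norm at most $r$ satisfy
\begin{equation}\label{diff}
\sup_{|t|\le1}\norm{q(t)-\tilde q(t)}_{H^s_\nu}+\norm{v-\tilde v}_{X^{s+1}}\lesssim(1+r)^3\norm{q_0-\tilde q_0}_{H^s_\nu}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\psi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$. By Lemma \ref{linear}(ii) and Proposition \ref{nonlin}, Lemma \ref{fixed} applies in the scale $X^\sigma$ to
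\[
v=\psi W(t)G^{-1}(q_0)+\psi\int_0^tW(t-t')\cN(v)(t')\,dt',
\]
provided $\eps_1$ is small. Together with \eqref{equiv}, this gives the bound for $v$ in \eqref{bound}.

In particular $v$ is bounded and continuous with values in $H^4$, and it is small in $L^\infty_tL^2_x$. By \eqref{prod} the series $R(v)$ converges in $H^1$, uniformly in $t$. Thus $v\in C^1([-1,1];H^1)$ solves \eqref{v}, and $q=G(v)$ solves \eqref{q} by Lemma \ref{gardner}. For small $\eps_1$ we have $\norm{v(t)}_{H^{1/4}_\nu}\le2\eps_0$ and $\norm{q(t)}_{H^{-3/4}_\nu}\le\eps_0$. So $v(t)=G^{-1}(q(t))$, and \eqref{equiv} completes \eqref{bound}.

Each of the maps $q_0\mapsto G^{-1}(q_0)\mapsto v\mapsto G(v)$ has Lipschitz constant $O(1+r)$, the first two by Lemma \ref{fixed} and the last by \eqref{prod}. This proves \eqref{diff}.
\end{proof}

We now remove the smallness assumptions by scaling. If $q$ solves \eqref{q}, then $q^\lambda(x,t)=\lambda^2q(\lambda x,\lambda^3t)$ solves \eqref{q} with $\lambda a$ in place of $a$, and
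\begin{equation}\label{scale}
\norm{q^\lambda(t)}_{H^s_\nu}=\lambda^{3/2}\norm{q(\lambda^3t)}_{H^s_{\lambda\nu}}.
\end{equation}
In particular $\norm{q^\lambda(0)}_{H^{-3/4}}\le\lambda^{3/4}\norm{q_0}_{H^{-3/4}}$ for $\lambda\le1$. Given a ball of data $\norm{q_0}_{H^{-3/4}}<r$, choose $\lambda\le1$ with $\lambda|a|\le1$ and $\lambda^{3/4}r\le\eps_1$. Proposition \ref{lwp} with $k=3$ and $\nu=1$ gives classical solutions for $|t|\le\lambda^3$. By \eqref{diff} and density, the solution map has a unique Lipschitz extension to the ball.

By Lemma \ref{embed}, $v\mapsto v+\nu v_x$ is continuous from $X^{1/4}$ to $L^\infty_xL^2_t$, and $v\mapsto v^2$ is continuous from $X^{1/4}$ to $L^2_xL^\infty_t$. So \eqref{diff} shows that the approximating classical solutions also converge in $L^2_{loc}$. We may therefore pass to the limit in every term of \eqref{q}. This proves Theorem \ref{local}. \qed

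\section{A Modified Energy for Global Well-posedness}

For a solution $q$ that is small in $H^{-3/4}_\nu$, define
\[
E(t)=\norm{G^{-1}(q(t))}_{L^2}^2.
\]
By \eqref{equiv}, $E(t)\sim\norm{q(t)}_{H^{-1}_\nu}^2$. Lemma \ref{linear}(ii) does not allow sharp time cutoffs, so we average in time. Fix $\omega\in C_0^\infty(-1,1)$ with $\omega\ge0$ and $\int\omega=1$.

\begin{lemma}[averaged derivative]\label{deriv}
The solution of Proposition \ref{lwp} satisfies
\[
\Big|\int\omega(t)E'(t)\,dt\Big|\lesssim|a|\nu^2E(0).
\]
\end{lemma}

\begin{proof}
The operator $ip(D)$ is skew-adjoint, and $(v,\partial_x(3v^2+2\nu^2v^3))=0$. Hence \eqref{v} gives
\[
E'=6a\,(v,R(v)).
\]
By Lemma \ref{reson} the symbol of $R_2$ is at most $2\nu^2NM$. Applying \eqref{3e} to $v$, $v$ and $\omega v$, we get
\[
\Big|\int(\omega v,R_2(v,v))\,dt\Big|\lesssim\nu^2\norm v_{X^0}^3.
\]
Proposition \ref{nonlin} with $\sigma=0$ and the smallness of $\norm v_{X^{1/4}}$ give
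\[
\sum_{n\ge3}\Big|\int(\omega v,R_n(v,\dots,v))\,dt\Big|\lesssim\nu^{5/2}\norm v_{X^0}^2.
\]
Finally, $\norm v_{X^0}^2\lesssim E(0)\lesssim1$ by \eqref{bound} with $s=-1$.
\end{proof}

By \eqref{bound} we can choose $\eps_2\in(0,\eps_1)$ such that $\norm{q_0}_{H^{-3/4}_\nu}\le\eps_2$ implies $\norm{q(t)}_{H^{-3/4}_\nu}\le\eps_1$ for $|t|\le1$.

\begin{proposition}[almost conservation]\label{almost}
Let $q\in C([-S,S];H^k)$ solve \eqref{q}, with $\norm{q(t)}_{H^{-3/4}_\nu}\le\eps_2$ for $|t|\le S$. Then
\[
\norm{q(t)}_{H^{-1}_\nu}\lesssim e^{C|a|\nu^2|t|}\norm{q(0)}_{H^{-1}_\nu}\qquad(|t|\le S).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{lwp} and the uniqueness of classical solutions, $q$ extends to $|t|\le S+1$ with $H^{-3/4}_\nu$ norm at most $\eps_1$. So Proposition \ref{lwp} can be started at any of these times. Using \eqref{bound} with $s=-1$, once from $t$ and once from $t+t'$, we find that $E(t+t')\sim E(t)$ for $|t|\le S$ and $|t'|\le1$. Thus
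\[
\bar E(t):=\int\omega(t')E(t+t')\,dt'\sim E(t).
\]
Lemma \ref{deriv}, translated in time, gives $|\bar E'(t)|\lesssim|a|\nu^2\bar E(t)$. Gronwall's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{global}}

Let $a\in\R$ be arbitrary, let $s\ge-3/4$ and $T>0$, and take $k\ge\max(s,3)$. For $\kappa\ge\max(1,a^2)$ put
\[
\norm f_{\sigma,\kappa}^2=\int(\kappa^2+\xi^2)^\sigma|\hat f(\xi)|^2\,d\xi.
\]
We use the scaling \eqref{scale} with $\lambda=\nu=\kappa^{-1/2}$. Then $\lambda|a|\le1$ and
\begin{equation}\label{scale2}
\norm{q^\lambda(t)}_{H^\sigma_\nu}=\kappa^{-3/4-\sigma}\norm{q(\lambda^3t)}_{\sigma,\kappa}.
\end{equation}
The prefactor equals $1$ when $\sigma=-3/4$. So Proposition \ref{lwp} gives the existence time $\kappa^{-3/2}$ whenever $\norm{q_0}_{-3/4,\kappa}\le\eps_2$.

\begin{proposition}[a priori bound]\label{apriori}
Let $\kappa_0\ge\max(1,a^2)$. Let $q\in C([-S,S];H^k)$ solve \eqref{q}, with $\norm{q(t)}_{-3/4,\kappa_0}\le\eps_2$ for $|t|\le S$. Then
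\[
\norm{q(t)}_{-3/4,\kappa_0}\le C_*e^{C_*|a||t|}\norm{q(0)}_{-3/4,\kappa_0}\qquad(|t|\le S),
\]
where $C_*\ge1$ depends only on $k$.
\end{proposition}

\begin{proof}
The norm $\norm\cdot_{-3/4,\kappa}$ decreases in $\kappa$. By \eqref{scale2}, Proposition \ref{almost} therefore applies to $q^\lambda$ for every $\kappa\ge\kappa_0$. At the rescaled time $\lambda^{-3}t$ its exponent is
\[
C\cdot\lambda|a|\cdot\lambda^2\cdot\lambda^{-3}|t|=C|a||t|,
\]
which does not depend on $\kappa$. Hence
\[
\norm{q(t)}_{-1,\kappa}^2\lesssim e^{2C|a||t|}\norm{q(0)}_{-1,\kappa}^2\qquad(\kappa\ge\kappa_0).
\]
Integrate this against $\kappa^{-1/2}\,d\kappa$ and use, as in \cite{KVZ},
\[
\int_{\kappa_0}^\infty\frac{\kappa^{-1/2}\,d\kappa}{\kappa^2+\xi^2}\sim(\kappa_0^2+\xi^2)^{-3/4}.\qedhere
\]
\end{proof}

Consider the open subsets
\[
U_{\kappa_0}=\big\{f:\ C_*e^{C_*|a|T}\norm f_{-3/4,\kappa_0}<\eps_2\big\}
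\]
of $H^{-3/4}$. By dominated convergence, $\norm f_{-3/4,\kappa_0}\to0$ as $\kappa_0\to\infty$ for each $f\in H^{-3/4}$. So these sets increase to the whole space.

Fix $\kappa_0$ and let $q_0\in U_{\kappa_0}\cap H^k$. As long as $\norm{q(t)}_{-3/4,\kappa_0}\le\eps_2$, the solution continues in $H^k$ for a further time $\kappa_0^{-3/2}$. As long as this bound holds and $|t|\le T$, Proposition \ref{apriori} improves it to a strict inequality. By continuity, the solution exists in $C([-T,T];H^k)$ and satisfies the bound throughout. Since $k$ and $T$ can be taken arbitrarily large and classical solutions are unique, $H^\infty$ data have solutions in $C(\R;H^\infty)$.

Next apply \eqref{bound} and \eqref{diff}, rescaled by \eqref{scale2} with $\kappa=\kappa_0$, at most $\lceil\kappa_0^{3/2}T\rceil$ times in each time direction. It follows that $q_0\mapsto q$ is Lipschitz from $H^s$ to $C([-T,T];H^s)$ on every subset of $U_{\kappa_0}\cap H^\infty$ that is bounded in $H^s$. The sets $U_{\kappa_0}\cap H^s$ are open in $H^s$ and cover it, and $H^\infty$ is dense. Hence the solution map has a unique continuous extension to $H^s$, and this extension is locally Lipschitz. Its values solve the equation by Theorem \ref{local}, applied on short time intervals. This proves Theorem \ref{global}. \qed

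\medskip

We finish with a complement that is not needed for Theorem \ref{global}. Above, $\kappa_0$ depended on the profile of the data. One quadratic correction to $E$, in the spirit of \cite{CKSTT} and modelled on the term $\int q|D|q$ in the Hamiltonian, makes it depend only on the norm. The resulting exponent is larger than the one stated at the end of \cite{CGX}, and we have not tried to lower it.

\begin{proposition}[polynomial growth]\label{growth}
The map of Theorem \ref{global} is Lipschitz on bounded subsets of $H^s$. If $\norm{u_0}_{H^{-3/4}}\le r$, then
\[
\norm{u(t)}_{H^{-3/4}}\le C(r,\alpha,\beta)(1+|t|)^{12}\norm{u_0}_{H^{-3/4}}.
\]
\end{proposition}

\begin{proof}
After a preliminary scaling, we may assume that $|a|\le1/6$ and that $\norm{q_0}_{H^{-3/4}}$ is smaller than a constant depending only on $k$. In the setting of Section 4, put $\mu(\xi)=\min(|\xi|,1/\nu)$ and
\[
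F=E-3a\nu^2(v,\mu(D)v).
\]
Then $F\sim E$, and $F'=6a(v,R(v))-6a\nu^2(\mu(D)v,\cN(v))$.

The two cubic terms $6a(v,R_2(v,v))$ and $-18a\nu^2(\mu(D)v,\partial_x(v^2))$ combine, after symmetrizing the second, into a trilinear form with multiplier $-6ia\nu^2m$, where
\[
m=\frac{h}{1-i\nu\xi_3}-\sum_j\xi_j\mu(\xi_j).
\]
If $\nu N\le1$, the sum equals $h$, so $|m|\le\nu N|h|$. If $\nu N>1$, the sum is at most $4M/\nu\le4NM$ in absolute value, because $\xi\mu(\xi)$ is odd and $(2/\nu)$-Lipschitz. In both cases $|m|\lesssim(\nu N)^{1/8}NM$. By \eqref{3e}, these two terms contribute $O(|a|\nu^{17/8}E(0))$ to $\int\omega F'$.

For the other terms we use $\mu\le1/\nu$. The term $a^2\nu^2(\mu(D)v,R_2(v,v))$ contributes $O(|a|\nu^3E(0))$ by \eqref{3e}. The terms of degree at least four contribute $O(|a|\nu^{5/2}E(0))$ by Proposition \ref{nonlin}.

Arguing with $F$ in place of $E$, we obtain Proposition \ref{almost} with $\nu^{17/8}$ in place of $\nu^2$. Proposition \ref{apriori} then holds with the exponent $C_*|a|\kappa_0^{-1/16}|t|$. Take $\kappa_0=(1+T)^{16}$, so that this exponent is bounded for $|t|\le T$. The continuity argument now works with the same $\kappa_0$ for all our data. It gives the Lipschitz assertion and
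\[
\norm{q(t)}_{H^{-3/4}}\le\kappa_0^{3/4}\norm{q(t)}_{-3/4,\kappa_0}\lesssim(1+T)^{12}\norm{q_0}_{H^{-3/4}}\qquad(|t|\le T).\qedhere
\]
\end{proof}

\end{document}
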